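\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\osc{\mathop{\rm osc}}
\def\vol{\mathop{\rm vol}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\begin{document}

\title{\sc A Short Proof of the Batyrev--Selivanova Theorem on
Symmetric Toric Fano Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Batyrev and Selivanova proved that a toric Fano manifold carries an
Einstein-K\"ahler metric if the normalizer of its torus fixes no
nontrivial character. We prove this without Tian's invariant. The
zero-order estimate for the continuity method is obtained, with an
explicit constant, from the tangent line inequality for convex
functions and one integration by parts. One more paragraph extends the
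proof to all toric Fano manifolds whose polyhedron has barycenter zero.
\end{abstract}

\section{Introduction}

Let $X$ be a Fano manifold of dimension $n$. A K\"ahler form
$\omega\in c_1(X)$ is Einstein-K\"ahler if $Ric(\omega)=\omega$. By the
work of Yau \cite{Y} and Aubin \cite{A}, such a form exists once the
solutions of a certain family of Monge-Amp\`ere equations are known to
be uniformly bounded. This bound is the central difficulty, and it
fails on many Fano manifolds.

Suppose that $X$ is toric, so that a torus
$T\cong(\C^*)^n\subset Aut(X)$ acts with an open orbit. Write $M$ for
the character lattice of $T$ and ${\cal N}(T)$ for the normalizer of
$T$ in $Aut(X)$. The finite group ${\cal W}={\cal N}(T)/T$ acts on $M$,
and $X$ is called {\bf symmetric} if $M^{\cal W}=0$. The purpose of
this note is to give a short proof of the theorem of Batyrev and
Selivanova \cite{BS}:

\begin{theo}\label{main}
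Every symmetric toric Fano $n$-fold carries an Einstein-K\"ahler metric.
\end{theo}

Several proofs are known. The original one shows that Tian's invariant
$\alpha_G(X)$ is at least $1$ (see \cite{So,JR} for formulas for this
invariant). The zero-order estimate is then left to Tian's criterion
\cite{T1}, which rests on a Harnack-type inequality and hence on
uniform analytic estimates for metrics with a positive lower Ricci
bound. Wang and Zhu \cite{WZ} proved the stronger result that it
suffices for the anticanonical polyhedron $\Delta$ to have barycenter
zero. They use John's ellipsoid, the comparison principle, volume
estimates for sublevel sets and again a Harnack inequality (see also
\cite{L}, \S 2). There are also a variational proof \cite{BB}, which
needs regularity theory for weak solutions, and a proof by equivariant
K-stability \cite{DS}.

The argument closest to ours is Donaldson's (\cite{D}, \S 3.3). It
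first controls the Legendre transform of the potential inside $\Delta$
by an integral estimate, then works up to an $L^p$-bound for its
gradient with $p>n$, and ends with the Sobolev inequality. We take from
it the plan of using integral estimates and the last step, which we
prove in a few lines. The simplification is that we reach the
$L^p$-bound at once. The $p$-th power of the norm in question is the
moment $I_p$ of the normalized Monge-Amp\`ere measure, and we show
directly that
\[
I_0=1,\qquad I_{k+1}\le\frac{2n+k}{\kappa\,t}\,I_k ,
\]
where $t$ is the continuity parameter and $\kappa>0$ depends only on
$\Delta$. No preliminary estimate is needed for the Legendre transform,
or for the minimum, the sublevel sets or the growth of the potential.
Apart from basic toric geometry, the only result we quote is the
Aubin--Yau reduction, from which \cite{BS}, \cite{T1} and \cite{WZ}
also start.

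Section 2 states this reduction. Section 3 contains the estimate and
the proof of Theorem \ref{main}. Section 4, which is not needed for
that proof, gives examples and extends the argument to the case of
barycenter zero.

\section{The continuity method}

Let $X$ be any Fano $n$-fold, $G\subset Aut(X)$ a compact subgroup and
$\omega\in c_1(X)$ a $G$-invariant K\"ahler form. The Ricci form of a
volume form $\Omega$ with local density $\rho$ is
$Ric(\Omega)=-\frac{\sqrt{-1}}{2\pi}\partial\overline\partial\log\rho$.
Let $\Omega$ be the volume form determined by
\[
Ric(\Omega)=\omega,\qquad \int_X\Omega=\int_X\omega^n .
\]
For $t\in[0,1]$ consider the equation
\begin{equation}\label{cma}
\omega_\varphi^{\,n}=e^{-t\varphi}\,\Omega,\qquad
\omega_\varphi:=\omega+\frac{\sqrt{-1}}{2\pi}
\partial\overline\partial\varphi>0 .
\end{equation}
A solution for $t=1$ satisfies $Ric(\omega_\varphi)=\omega_\varphi$. We
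write $\osc\varphi=\sup\varphi-\inf\varphi$.

\begin{theo}[Yau \cite{Y}, Aubin \cite{A}; see also \cite{T2}]\label{cont}
Suppose that for every $\varepsilon>0$ there is a constant
$C(\varepsilon)$ such that $\osc\varphi\le C(\varepsilon)$ for all
smooth $G$-invariant solutions of (\ref{cma}) with
$\varepsilon\le t<1$. Then $X$ carries an Einstein-K\"ahler metric.
\end{theo}

\begin{rem}
{\rm This is the usual continuity method. Yau's theorem gives a
solution for $t=0$. Solvability is an open condition in $[0,1)$, and
local uniqueness keeps the solutions $G$-invariant. A bound for
$\sup|\varphi|$ implies bounds for all derivatives. Finally,
$\sup|\varphi|\le\osc\varphi$ for $t>0$, because
$\int_X(e^{-t\varphi}-1)\,\Omega=0$ forces $\varphi$ to vanish
somewhere.}
\end{rem}

\section{Main theorem}

We first write (\ref{cma}) in toric coordinates; see \cite{F} for the
standard facts on toric varieties. Let $X$ be a toric Fano $n$-fold, $N$
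the lattice dual to $M$, and $\Delta\subset M_\R$ the polyhedron given
by the inequalities $\langle x,e\rangle\ge-1$, where $e\in N$ runs over
the primitive generators of the rays of the fan. It is a lattice
polytope with $0$ in its interior $\Delta^\circ$, and its lattice
points define the anticanonical embedding of $X$. Choose dual bases of
$M$ and $N$, and use them to identify $M_\R$ and $N_\R$ with Euclidean
$\R^n$. Choose a point $x_0$ in the open orbit $U$. Then
$U=T=(\C^*)^n$, and functions on $U$ invariant under the compact torus
$(S^1)^n$ are functions of
\[
y=(\log|z_1|^2,\dots,\log|z_n|^2)\in N_\R .
\]
On $U$ we put
\[
u(y)=\log\sum_{v\in\Delta\cap M}e^{\langle v,y\rangle}+{\rm const},
\qquad
\omega=\frac{\sqrt{-1}}{2\pi}\partial\overline\partial u,
\]
\[
\Omega=n!\,e^{-u}\prod_{j=1}^n
\frac{\sqrt{-1}\,dz_j\wedge d\overline z_j}{2\pi|z_j|^2}.
\]
The form $\omega$ extends to $X$ as the Fubini-Study form of the
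anticanonical embedding. The form $\Omega$ extends to a smooth positive
volume form: in the coordinates of the chart $\C^n$ of a maximal cone,
$(-1,\dots,-1)$ is a vertex of $\Delta$, so $|z_1\cdots z_n|^2e^{u}$ is
a polynomial in the $|z_j|^2$ with nonnegative coefficients and
positive constant term. Clearly $Ric(\Omega)=\omega$, and we fix the
constant in $u$ by $\int_X\Omega=\int_X\omega^n$.

If $\varphi$ is an $(S^1)^n$-invariant solution of (\ref{cma}), then
$f=u+\varphi$ has positive definite Hessian $D^2f$ on $\R^n$, and
(\ref{cma}) reads
\begin{equation}\label{rma}
\det D^2f=e^{-w},\qquad w:=tf+(1-t)u .
\end{equation}

Let $h(y)=\max_{x\in\Delta}\langle x,y\rangle$ be the support function
of $\Delta$, let $\delta$ be the diameter of $\Delta$, and put
\[
\kappa:=\min_{|y|=1}\ \frac1{\vol\Delta}
\int_\Delta\max\{\langle x,y\rangle,0\}\,dx\;>\;0 .
\]

\begin{dfn}
{\rm A smooth function $f$ on $\R^n$ is {\bf admissible} if $D^2f>0$
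and $f-h$ is bounded. To such a function we attach the measure and the
moments}
\[
d\mu=\frac{\det D^2f}{\vol\Delta}\,dy,\qquad
I_k=\int_{\R^n}|y|^k\,d\mu .
\]
\end{dfn}

The function $u$ is admissible because the vertices of $\Delta$ lie in
$M$. So is $u+\varphi$, because $X$ is compact.

The following proposition is standard. Its second part is the
Sobolev--Morrey inequality for the Legendre transform, used in this way
in \cite{D} and \cite{BB}.

\begin{prop}\label{leg}
Let $f$ be admissible. Then $\nabla f$ is a diffeomorphism of $\R^n$
onto $\Delta^\circ$, so it carries $\mu$ to the uniform probability
measure on $\Delta$. Moreover,
\[
\osc(f-h)\le4\delta\,I_{2n}^{1/(2n)} .
\]
\end{prop}

\noindent{\em Proof.} Since $D^2f>0$, the map $\nabla f$ is a
diffeomorphism onto an open set. This set consists of those $x$ for
which $f-\langle x,\cdot\rangle$ attains a minimum. As $f-h$ is
bounded, $f-\langle x,\cdot\rangle$ tends to $+\infty$ at infinity if
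$x\in\Delta^\circ$, and is unbounded below if $x\notin\Delta$. So the
image is $\Delta^\circ$.

Define $g$ on $\Delta^\circ$ by
$g(\nabla f(y))=\langle\nabla f(y),y\rangle-f(y)$. Then
$\nabla g=(\nabla f)^{-1}$. A convex function is the maximum of its
tangent affine functions, so
$f(y)=\max_{x\in\Delta^\circ}(\langle x,y\rangle-g(x))$. Hence
$-\sup g\le f-h\le-\inf g$, and it suffices to bound $\osc g$.

Let $\|\cdot\|$ be the $L^{2n}$-norm for the uniform probability
measure on $\Delta$, so that $\|\nabla g\|=I_{2n}^{1/(2n)}$. For
$a,x\in\Delta^\circ$ we have
\[
|g(x)-g(a)|\le\delta\int_0^1|\nabla g(a+s(x-a))|\,ds .
\]
The map $x\mapsto a+s(x-a)$ sends $\Delta^\circ$ into itself and has
Jacobian $s^n$. Taking norms in $x$, we get
\[
\|g-g(a)\|\le\delta\int_0^1s^{-1/2}\,\|\nabla g\|\,ds
=2\delta\,\|\nabla g\| .
\]
By the triangle inequality, $|g(a)-g(b)|\le4\delta\|\nabla g\|$ for all
$a,b\in\Delta^\circ$.
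\hfill$\Box$
\bigskip

We now come to the a priori estimate.

\begin{theo}\label{est}
Let $f$ and $u$ be admissible functions which satisfy (\ref{rma}) for
some $t\in(0,1]$ and attain their minima at $0$. Then
\[
\osc(f-h)\le\frac{16\,n\,\delta}{\kappa\,t}.
\]
\end{theo}

\noindent{\em Proof.} Put $A(y)=\langle\nabla f(y),y\rangle$. By
convexity, $A(y)\ge f(y)-f(0)\ge0$. Likewise
$\langle\nabla u(y),y\rangle\ge0$, so $tA\le\langle\nabla w,y\rangle$.
For an integer $k\ge0$ we have
\[
{\rm div}\,\bigl(|y|^ke^{-w}y\bigr)
=\bigl(n+k-\langle\nabla w,y\rangle\bigr)\,|y|^ke^{-w}.
\]
This has integral zero over $\R^n$, since $\nabla w$ and $w-h$ are
bounded and $e^{-h}$ decays exponentially. By (\ref{rma}), $d\mu$ is a
multiple of $e^{-w}dy$. Therefore
\begin{equation}\label{parts}
\int|y|^kA\,d\mu\le\frac{n+k}{t}\,I_k .
\end{equation}

For any two points $y,y'$, convexity gives
\[
\langle\nabla f(y'),y-y'\rangle\le f(y)-f(y')\le f(y)-f(0)\le A(y).
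\]
Since $A\ge0$, it follows that
\begin{equation}\label{two}
\max\{\langle\nabla f(y'),y\rangle,0\}\le A(y)+A(y').
\end{equation}
Integrate (\ref{two}) with respect to $d\mu(y')$. The point
$\nabla f(y')$ is uniformly distributed in $\Delta$, so the definition
of $\kappa$ and (\ref{parts}) with $k=0$ yield
\begin{equation}\label{point}
\kappa\,|y|\le A(y)+\frac nt .
\end{equation}
Multiply (\ref{point}) by $|y|^k$, integrate with respect to $\mu$ and
use (\ref{parts}) again:
\[
\kappa\,I_{k+1}\le\frac{2n+k}{t}\,I_k .
\]
As $I_0=1$, the cases $k=0,\dots,2n-1$ give
$I_{2n}^{1/(2n)}\le4n/(\kappa t)$. Now apply \ref{leg}.
\hfill$\Box$
\bigskip

\noindent{\bf Proof of Theorem \ref{main}.} The group ${\cal N}(T)$
preserves $U$, on which $T$ acts simply transitively. So we may
identify ${\cal W}$ with the stabilizer of $x_0$ in ${\cal N}(T)$. It
acts on $U=T$ by group automorphisms, hence linearly on $N_\R$. It
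permutes the $T$-invariant prime divisors, hence the rays of the fan,
and so it preserves $\Delta$, $u$ and $\omega$. Let $G$ be the compact
group generated by ${\cal W}$ and $(S^1)^n$.

The operator $\sum_{\gamma\in{\cal W}}\gamma$ maps $M$ into
$M^{\cal W}=0$. By transposition it also vanishes on $N_\R$, so $0$ is
the only ${\cal W}$-fixed point of $N_\R$.

Let $\varphi$ be a $G$-invariant solution of (\ref{cma}) with $t>0$.
The functions $u$ and $f=u+\varphi$ are admissible and
${\cal W}$-invariant. Each has a unique minimum point, which is fixed
by ${\cal W}$ and is therefore $0$. By \ref{est},
\[
\osc\varphi\le\osc(f-h)+\osc(u-h)
\le\frac{16\,n\,\delta}{\kappa\,t}+\osc(u-h)
\]
on $U$, and by density on $X$. Theorem \ref{cont} completes the proof.
\hfill$\Box$

\begin{rem}
{\rm The steps in the proof of \ref{est} have relatives in the theory
of moment measures. The case $k=0$, $t=1$ of (\ref{parts}) appears in
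Cordero-Erausquin and Klartag \cite{CK}, \S 2. Santambrogio
(\cite{Sa}, \S 3) averages a two-point monotonicity inequality over one
of the points, and separately bounds the first moment of a centered
measure by a maximal correlation. Inequality (\ref{point}) is a
pointwise analogue of that bound. A constant similar to $\kappa$ occurs
there and in the growth estimate of Bonnet and Rubinstein
(\cite{BR}, Proposition 3.5).}
\end{rem}

\section{Some examples and the non-symmetric case}

\begin{exam}
{\rm The following two series are discussed in \cite{BS}, \S 4. The
toric Fano manifold $V_k$ has dimension $n=2k$ and ray generators
$\pm e_1,\dots,\pm e_n$, $\pm(e_1+\dots+e_n)$. It is symmetric because
$-1\in{\cal W}$. The toric Fano manifold $W_m$ has dimension $2m$ and
ray generators $a_i$, $b_i$, $a_i+b_i$ $(0\le i\le m)$, where
$\sum a_i=\sum b_i=0$. It is symmetric because the cyclic shift of the
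indices fixes no nonzero vector.}
\end{exam}

\begin{exam}
{\rm Nill and Paffenholz \cite{NP} found toric Fano manifolds of
dimensions $7$ and $8$ which are not symmetric, although the barycenter
of $\Delta$ is zero.}
\end{exam}

Symmetry was used in Section 3 only to locate the minimum points. The
last examples can therefore be treated by the same method, once we add
the identity $\int\nabla u\,d\mu=0$, which is taken from \cite{WZ}.

\begin{theo}[Wang--Zhu \cite{WZ}]
A toric Fano $n$-fold whose polyhedron $\Delta$ has barycenter $0$
carries an Einstein-K\"ahler metric.
\end{theo}

\noindent{\em Proof.} Take $G=(S^1)^n$. After pulling back $\omega$ and
$\Omega$ by an element of $T$, which translates $u$, we may assume that
$u$ has its minimum at $0$. Let $f=u+\varphi$ be an admissible solution
of (\ref{rma}) with $0<t<1$, and let $p$ be its minimum point. The
constants $C_i$ below depend only on $\Delta$ and $u$.

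Inequality (\ref{parts}) still holds, since its proof did not use the
position of $p$. Put $B(y)=\langle\nabla f(y),y-p\rangle\ge0$. By
hypothesis $\int\nabla f\,d\mu=0$, so
$\int B\,d\mu=\int A\,d\mu\le n/t$. The proof of (\ref{point}), with
$p$ as origin, now gives
\begin{equation}\label{shift}
\kappa\,|y-p|\le B(y)+\frac nt,\qquad\mbox{hence}\qquad
\int|y-p|\,d\mu\le\frac{2n}{\kappa t}.
\end{equation}
Since $\int\nabla w\,e^{-w}dy=0$ and $t<1$, we also have
$\int\nabla u\,d\mu=0$. Integrating the convexity inequality
$u(y)\le u(y-p)+\langle\nabla u(y),p\rangle$, we obtain
\[
\int h\,d\mu\le\osc(u-h)+\delta\int|y-p|\,d\mu\le\frac{C_1}{t}.
\]
As $h(y)$ is at least a fixed positive multiple of $|y|$, this gives
$|p|\le I_1+\int|y-p|\,d\mu\le C_2/t$. Since $|\nabla f|\le\delta$, the
first inequality in (\ref{shift}) implies $\kappa|y|\le A(y)+C_3/t$.
Together with (\ref{parts}) this yields
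$\kappa tI_{k+1}\le(n+k+C_3)I_k$. By \ref{leg} we get
$\osc\varphi\le C_4/t$, and \ref{cont} applies.
\hfill$\Box$

\end{document}
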